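\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{\textit{Theorem}}
\newtheorem{lemma}{\textit{Lemma}}
\newtheorem{corollary}{\textit{Corollary}}
\newtheorem{remark}{\textit{Remark}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The Asymptotically Exact Limit on Aperiodic Ambiguity Function\\
in Underspread Zones and Its Achievability for All Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, with the exact leading constant, the least possible maximum
aperiodic ambiguity function (AF) magnitude of $M$ unimodular sequences of
length $N$ in a low ambiguity zone with delay and Doppler widths $Z_x$ and
$Z_y$. For all large $N$, all zones with $Z_xZ_y\le N/(\ln N)^9$, and all $M$
with $MZ_xZ_y\le(1-\varepsilon)N^2$, its square equals
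$N\max\{0,\,1-N/(MZ_xZ_y)\}+o(N)$. Hence the generalized
Arlery-Tan-Rabaste-Levenshtein bound is asymptotically exact throughout this
range. The limit $N^2$ is sharp, and the optimum is reached with auto-AF
sidelobes $o(\sqrt N)$. The main tool is a windowing construction that converts
periodic sequences into aperiodic ones with no loss in the leading term. It also
gives binary sets of any polynomial size with AF magnitude $O(\sqrt N)$ in the
same zones.
\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{he} ambiguity function (AF) is the output of a matched filter
whose input has been delayed and Doppler shifted. Its sidelobes measure how much
one target masks another and how much one user disturbs another. A physical
channel produces only a limited range of shifts, so the sidelobes need to be
controlled only in a low ambiguity zone (LAZ) \cite{Ye}. Radio channels are
typically \emph{underspread}: the product of the delay spread and the Doppler
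spread is far below one. For sequences of length $N$ and a LAZ with widths $Z_x$
and $Z_y$, this means that $Z_xZ_y$ is much smaller than $N$.

The basic question is how small the maximum aperiodic AF magnitude
$\theta_{\max}$ of $M$ unimodular sequences can be in such a zone. Ye
\emph{et al.} \cite{Ye} gave a lower bound of Welch type \cite{Welch}. Meng,
Guan, Ge, Liu and Fan \cite{Meng} sharpened it with Levenshtein weights
\cite{Lev}, obtaining the generalized Arlery-Tan-Rabaste-Levenshtein bounds, and
studied whether these bounds can be achieved.

The known constructions answer this question in part. Selected Chu and Alltop
sequences \cite{Chu,Alltop} reach the order $\sqrt N$ \cite{Meng,LiuLiu}, with
constants that are not shown to be optimal. For the periodic AF, optimal or
asymptotically optimal sets are known at special parameters \cite{Ye,Tian}. The
closest earlier work is that of Wang \emph{et al.} \cite{Wang}, who gave the
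first sets that asymptotically meet the aperiodic bound of \cite{Ye}. In those
sets, $M$, $Z_x$ and $Z_y$ are tied to a factorization of $N$, and the
\emph{load}
\begin{equation}
 \rho=MZ_xZ_y/N
\end{equation}
must tend to infinity while staying at most $\sqrt N$. To our knowledge, the
optimum was not known for general lengths and zone shapes, or at a fixed load
$\rho>1$, where the bound rises from $0$ to $\sqrt N$.

In this paper we solve the problem to leading order for every zone with
$Z_xZ_y\le N/(\ln N)^9$. We prove that
\begin{equation}\label{intro}
 \min\theta_{\max}^2=N\,(1-1/\rho)_+ +o(N),
\end{equation}
uniformly over all such zones and all loads $\rho\le(1-\varepsilon)N$, with no
arithmetic condition on any parameter (\textit{Theorem~\ref{main}}). Formula
(\ref{intro}) is false for $\rho\ge(1+\varepsilon)N$. It yields the asymptotic
number of users that a zone supports at a given sidelobe level. The sets that
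attain it have negligible auto-AF sidelobes, so good sensing performance costs
nothing in multiuser interference.

Using one period of a periodic sequence as an aperiodic sequence leaves an
incomplete exponential sum of up to $Z_x$ terms, which need not be $o(\sqrt N)$.
It also ties the Doppler grid to the period. Our main idea is to cut the period
into overlapping bursts with power-complementary windows and to send the bursts
one after another. The aperiodic AF then becomes a combination of
\emph{complete} sums whose coefficients have total modulus $1+o(1)$. A lattice
packing turns each chirp rate into a nearly orthogonal system of nearly full
size. A short frame with nearly equal angles then combines these systems at the
required load.

Several ingredients come from earlier work. The windows are those of local
trigonometric bases \cite{CM}. Tapering followed by random rounding to unit
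modulus is due to K\"orner and Kahane \cite{Korner,Kahane}. Periodic zero
ambiguity zones of chirps appear in \cite{Ye}, and the product of an equiangular
frame with mutually unbiased systems is studied in \cite{FM}. The sources of our
short frame are given in Remark~\ref{credit}.

Section II gives definitions and basic properties. Section III proves the
transfer from periodic to aperiodic AF. Section IV constructs the optimal sets.
Section V compares the results with earlier bounds and constructions, and
Section VI concludes.

\textit{Notations}: We write $j=\sqrt{-1}$, $e(x)=\exp(j2\pi x)$,
$x_+=\max\{x,0\}$ and $\ell=\ln N$. The conjugate is $(\cdot)^*$, and
$\ip{\bm a}{\bm b}=\sum_r a_rb_r^*$. The Fourier transform on $\mathbb R$ is
$\hat g(\eta)=\int g(v)e(-\eta v)\,dv$. The letters $C$ and $c_0$ denote positive
absolute constants that may change between occurrences.

\section{Preliminary}
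\subsection{Definitions}
A sequence $\bm x=[x_0,\dots,x_{N-1}]$ is extended by zero outside $[0,N-1]$. It
is unimodular if $|x_t|=1$ for $0\le t<N$. For integers $\tau$ and $\nu$, the
aperiodic AF is
\begin{equation}
 A_{\bm x,\bm y}(\tau,\nu)=\sum_{t\in\Z}x_t\,y_{t+\tau}^*\,e(\nu t/N).
\end{equation}
This agrees in magnitude with the definition in \cite{Meng}. Since
$|A_{\bm x,\bm y}(-\tau,\nu)|=|A_{\bm y,\bm x}(\tau,-\nu)|$, it suffices to
consider $\tau\ge0$.

For positive integers $Z_x,Z_y$, the LAZ is
$\bm\Gamma=\{(\tau,\nu)\in\Z^2:|\tau|<Z_x,\ |\nu|<Z_y\}$. For a set
$\{\bm x^m\}_{m=1}^M$, let $\theta_a$ be the maximum of $|A_{\bm x^m,\bm x^m}|$
over all $m$ and over $\bm\Gamma\setminus\{(0,0)\}$. Let $\theta_c$ be the
maximum of $|A_{\bm x^m,\bm x^{m'}}|$ over $m\ne m'$ and over $\bm\Gamma$. An
empty maximum is $0$. Put $\theta_{\max}=\max\{\theta_a,\theta_c\}$, and let
$\Theta(N,M,\bm\Gamma)$ be its minimum over all unimodular sets. We call
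$\bm\Gamma$ \emph{underspread} if
\begin{equation}\label{under}
 Z_xZ_y\le N/\ell^{9}.
\end{equation}

\subsection{Properties of Aperiodic AF}
The following lower bounds are direct consequences of Welch's inequalities; see
\cite{Ye,Meng} for the first.

\begin{lemma}[Lower bounds]\label{lower}
Every unimodular set satisfies
\begin{align}
 \theta_{\max}^2&\ge N(1-1/\rho)-Z_x,\label{w1}\\
 \theta_c^2+\theta_a^2/M&\ge N(1-1/\rho)-Z_x,\label{w1b}\\
 \theta_{\max}^4&\ge N^2\left(\frac{2N^2}{(N+Z_x)^2}-\frac N\rho\right).\label{w2}
\end{align}
\end{lemma}
\begin{IEEEproof}
The $\rho N$ vectors $(x^m_{t-i}\,e(rt/N))_t$, with $1\le m\le M$, $0\le i<Z_x$
and $0\le r<Z_y$, have energy $N$ and lie in dimension $D=N+Z_x-1$. The moduli of
their inner products are AF magnitudes in $\bm\Gamma$. By \cite{Welch}, the mean
of the $2k$-th powers of these moduli over all ordered pairs is at least
$N^{2k}/\binom{D+k-1}{k}$. The diagonal pairs contribute $N^{2k}/(\rho N)$ to
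this mean, and a fraction $1/M$ of all pairs have equal $m$. Take $k=1$, using
$N^2/D\ge N-Z_x$, and then $k=2$.
\end{IEEEproof}

\begin{lemma}[Rounding]\label{round}
Let $\bm y^1,\dots,\bm y^M$ have length $N$ and entries of modulus at most $1$.
Suppose that each has at most $E$ entries of modulus less than $1$. Then there
are unimodular $\bm x^1,\dots,\bm x^M$ with
\[
 |A_{\bm x^m,\bm x^{m'}}(\tau,\nu)|\le|A_{\bm y^m,\bm y^{m'}}(\tau,\nu)|
 +C\sqrt{E\ln(2MN)}
\]
whenever $0\le\tau<N$, $|\nu|<N$ and $(m,\tau,\nu)\ne(m',0,0)$. If the $\bm y^m$
are real, the $\bm x^m$ can be chosen binary.
\end{lemma}
\begin{IEEEproof}
Choose all $x^m_t$ independently on the unit circle with mean $y_t^m$, using the
values $\pm1$ in the real case. If $m=m'$, $\tau=0$ and $\nu\ne0$, the left side
is zero. In every other case each product in the AF has two independent factors,
so $A_{\bm x^m,\bm x^{m'}}$ has mean $A_{\bm y^m,\bm y^{m'}}$. It depends on at
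most $2E$ nonconstant variables, each of which changes it by at most $4$. Apply
McDiarmid's inequality \cite{McD} to the real and imaginary parts. A deviation
larger than $u$ has probability at most $4\exp(-u^2/(32E))$. A union bound over
at most $2M^2N^2$ cases finishes the proof.
\end{IEEEproof}

\section{From Periodic to Aperiodic AF}
\subsection{Windows and Bursts}
Fix a positive integer $d$. In this section $\bm\Gamma$ is underspread, $N$ is
large in terms of $d$, and implied constants depend only on $d$. By the prime
number theorem with its classical error term, there is a prime $q$ with
\begin{equation}
 (1-4\ell^{-2})N/d\le q\le(1-3\ell^{-2})N/d .
\end{equation}
We divide the time axis into $B$ blocks of real length $F$, each containing $d$
bursts, and set
\begin{equation}
 B=Z_y\lceil\ell\rceil,\qquad F=\frac NB,\qquad
 L=\Big\lfloor\frac Fd\Big\rfloor,\qquad P=\frac qB,\qquad T=\frac F{d\ell^2}.
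\end{equation}
Here $L$ is the spacing of the bursts within a block, $P$ is the nominal burst
length, and $T$ is the ramp length. We have $F/d-4T\le P\le F/d-3T$, and
(\ref{under}) gives $T\ge Z_x\ell^6/(2d)$. Therefore
\begin{equation}\label{sizes}
 P+T+Z_x\le L,\qquad 1\le P/T\le\ell^2 .
\end{equation}
We also use three frequency widths,
\begin{equation}
 G=Z_y\lceil\ell^6\rceil,\qquad W=Z_y\lceil\ell^7\rceil,\qquad H=W+G,
\end{equation}
which satisfy $HZ_x=O(q/\ell^2)$.

Let $\vartheta$ be the primitive of $\exp(-1/x-1/(1-x))$ on $(0,1)$, normalized
and extended so that $\vartheta=0$ on $(-\infty,0]$ and $\vartheta=\pi/2$ on
$[1,\infty)$. Define
\begin{equation}
 w(v)=\sin\vartheta(v/T)\,\cos\vartheta((v-P)/T).
\end{equation}
Then $0\le w\le1$, $w=0$ outside $(0,P+T)$, and $w=1$ on $[T,P]$. Also
$\sum_{b\in\Z}w(v-bP)^2=1$, so
\begin{equation}\label{pc}
 \widehat{w^2}(0)=P,\qquad \widehat{w^2}(u/P)=0\quad(u\in\Z\setminus\{0\}).
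\end{equation}

\begin{lemma}[Window]\label{window}
Let $0\le\tau\le T$, $|\xi|P\le1$ and $g(v)=w(v)w(v+\tau)e(\xi v)$. For all real
$\beta$ and $\eta$,
\begin{align}
 \frac1P\sum_{u\in\Z}\Big|\hat g\Big(\frac{u+\beta}P\Big)\Big|
   &\le C\ln\frac{2P}T,\label{g1}\\
 \frac1P\sum_{u\in\Z}\Big|\hat g\Big(\frac uP\Big)\Big|
   &\le1+C\Big(\frac\tau T+|\xi|P\Big)\ln\frac{2P}T,\label{g2}\\
 |\hat g(\eta)|&\le CP\exp\big(-c_0\sqrt{T|\eta-\xi|}\big).\label{g3}
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{appA}.
\end{IEEEproof}

A burst can only be moved by an integer number of samples. To account for this,
put $\sigma_b=\lfloor b(F-P)\rfloor$, $\gamma_b=b(F-P)-\sigma_b$ and
\begin{equation}
 S_\alpha(h)=\frac1B\sum_{b=0}^{B-1}e(\alpha\gamma_b-hb/B).
\end{equation}
Clearly $|S_\alpha(h)|\le1$, and $S_0(h)=0$ unless $B\mid h$.

\begin{lemma}[Integer offsets]\label{saw}
There is a function $\omega:\Z_B\to[0,\infty)$ with
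$\sum_{h\in\Z_B}\omega(h)\le C\ln(2B)$ such that
$|S_\alpha(h)|\le|\alpha|\,\omega(h)$ whenever $|\alpha|\le1/2$ and $B\nmid h$.
\end{lemma}
\begin{IEEEproof}
Write $F-P=(N-q)/B=R/B'$ in lowest terms. Then $B'\mid B$ and
$\gamma_b=(bR\bmod B')/B'$. For integers $0\le x<B'$, expand
$e(\alpha x/B')=\sum_u a_u\,e(ux/B')$ over $-B'/2<u\le B'/2$. Summing a geometric
series gives, for $u\ne0$,
\[
 |a_u|=\frac{|\sin\pi\alpha|}{B'\,|\sin(\pi(\alpha-u)/B')|}\le\frac{C|\alpha|}{|u|}.
\]
The residues $u(N-q)\bmod B$ are distinct. We have $S_\alpha(h)=a_u$ if
$h\equiv u(N-q)\pmod B$, and $S_\alpha(h)=0$ if there is no such $u$. Take
$\omega(u(N-q))=C/|u|$ for $u\ne0$, and $\omega=0$ elsewhere.
\end{IEEEproof}

\subsection{The Transfer Theorem}
Let $s:\Z\to\C$ be unimodular with period $q$, let $\bm\varphi\in\C^d$ be
unimodular, and let $k\in\mathcal K=\{0,Z_y,2Z_y,\dots,W-Z_y\}$. Define
$\bm y=\bm y[s,\bm\varphi,k]$ by
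\begin{equation}\label{def}
 y_n=\sum_{b=0}^{B-1}\sum_{r=0}^{d-1}\varphi_r\,w(v)\,
 e\Big(\frac{k(bP+v)}q\Big)\,s(n-rL-\sigma_b),\qquad v=n-bF-rL .
\end{equation}
Burst $(b,r)$ is supported in $bF+rL+(0,P+T)$. By (\ref{sizes}), these open
intervals lie in $[0,N-1]$ and are at least $Z_x$ apart. Thus $\bm y$ has length
$N$ and $|y_n|\le1$. Each burst has at least $P-T-1$ entries of modulus $1$, so
the number of other entries is at most
\begin{equation}\label{E}
 N-dB(P-T-1)\le6N/\ell^2 .
\end{equation}

\begin{theorem}[Periodic-to-aperiodic transfer]\label{transfer}
Let $\bm y=\bm y[s,\bm\varphi,k]$, $\bm y'=\bm y[s',\bm\varphi',k']$,
$0\le\tau<Z_x$ and $|\nu|<Z_y$. Write $A=A_{\bm y,\bm y'}(\tau,\nu)$, and let
\[
 \widetilde A(h)=\sum_{t=0}^{q-1}s(t)\,s'(t+\tau)^*\,e(ht/q)
\]
be the periodic AF of $s$ and $s'$ at delay $\tau$.
\begin{enumerate}
\item[(a)] In all cases,
 $|A|\le\big(|\ip{\bm\varphi}{\bm\varphi'}|+O(\ell^{-1/2})\big)\max_h|\widetilde A(h)|$.
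\item[(b)] If $\widetilde A(h)=0$ for all $|h|<H$, then $|A|\le1$.
\item[(c)] If $s=s'$, $\tau=0$ and $(k,\nu)\ne(k',0)$, then $|A|\le1$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Put $J=k-k'+\nu$ and $\xi=\nu(1/N-1/q)$, and let $g$ be as in
\textit{Lemma~\ref{window}}. Then $|J|<W$, $|\xi|q\le Z_y$ and
$|\xi|P\le1/\ell$.

Since $\tau<Z_x$, a burst of $\bm y$ meets only the burst of $\bm y'$ with the
same index. In burst $(b,r)$ substitute $t=n-rL-\sigma_b$, so that
$bP+v=t-\gamma_b$. As $F/N=P/q$, the Doppler phase is
\[
 \frac{\nu n}N=\frac{\nu rL}N+\frac{\nu(t-\gamma_b)}q+\xi v .
\]
With $\Phi=\sum_r\varphi_r(\varphi'_r)^*e(\nu rL/N)$, this gives
\[
 A=e(-k'\tau/q)\,\Phi\sum_{b=0}^{B-1}\sum_{t\in\Z}g(t-bP-\gamma_b)\,
 e\Big(\frac{J(t-\gamma_b)}q\Big)\,s(t)\,s'(t+\tau)^* .
\]
Group the terms by $t\bmod q$ and apply Poisson summation in the form
$\sum_m g(x+mq)=q^{-1}\sum_h\hat g(h/q)e(hx/q)$. We obtain the exact identity
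\begin{equation}\label{key}
 A=e(-k'\tau/q)\,\Phi\sum_{h\in\Z}\frac{\hat g(h/q)}P\,S_{\alpha_h}(h)\,
 \widetilde A(h+J),\qquad \alpha_h=-\frac{h+J}q .
\end{equation}

For $|h|>G$ we have $|h/q-\xi|\ge|h|/(2q)$. Also $T/q\ge1/(B\ell^2)$ and
$G/(B\ell^2)\ge\ell^3/2$. Hence (\ref{g3}) yields
\begin{equation}\label{tail}
 \sum_{|h|>G}\frac{|\hat g(h/q)|}P\le CB\ell^2\exp(-c_0\ell^{3/2})\le N^{-2}.
\end{equation}
These terms contribute at most $dq/N^2\le1$ to $|A|$. It remains to treat
$|h|\le G$, where $|h+J|<H$.

(a) Since $|\nu|rL/N\le Z_y/B$, we have
$\Phi=\ip{\bm\varphi}{\bm\varphi'}+O(1/\ell)$. Consider the sum of
$|\hat g(h/q)S_{\alpha_h}(h)|/P$ over $|h|\le G$. By (\ref{g2}) and
(\ref{sizes}), the multiples of $B$ contribute at most $1+O(\ell^{-1}\ln\ell)$.
For the other $h$ we use $|\alpha_h|\le H/q=O(\ell^{-2})$. Apply
\textit{Lemma~\ref{saw}}, and apply (\ref{g1}) in each residue class modulo $B$.
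These $h$ contribute $O(\ell^{-2}\cdot\ell\cdot\ln\ell)$. Together with
(\ref{tail}), the sum over all $h$ is at most $1+O(\ell^{-1}\ln\ell)$, which
proves (a).

(b) All terms of (\ref{key}) with $|h|\le G$ vanish.

(c) Now $\widetilde A(h+J)=0$ unless $q\mid h+J$, so among $|h|\le G$ only
$h=-J$ can contribute. For this term $\alpha_h=0$, and it vanishes unless
$B\mid J$. Suppose that $B\mid J$. Since $Z_y$ divides $B$, $k$ and $k'$, we get
$\nu=0$. Then $g=w^2$ and $J=k-k'\ne0$, so $\hat g(-J/q)=0$ by (\ref{pc}).
\end{IEEEproof}

\section{Asymptotically Optimal Sequence Sets for AF in the LAZ}
\subsection{Layers of Chirps}
We keep the parameters of Section III and apply \textit{Theorem~\ref{transfer}}
to the chirps $s_{c,a}(t)=e((ct^2+at)/q)$. A delay $\tau$ moves the frequency of
such a chirp by $2c\tau$. The next lemma chooses the offsets $a$ so that almost
all of the spectrum is used without collisions.

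\begin{lemma}[Packing]\label{pack}
For all but $O(q/\ell)$ values of $c\in\Z_q$, there is a set
$\mathcal A_c\subset\Z_q$ with
$|\mathcal A_c|\ge(1-O(\ell^{-1/2}))\,q/(HZ_x)$ such that the residues
\[
 a+2c\tau+h,\qquad a\in\mathcal A_c,\quad 0\le\tau<Z_x,\quad0\le h<H,
\]
are all distinct. We call these values of $c$ \emph{good}.
\end{lemma}
\begin{IEEEproof}
Put $R=\sqrt\ell$. The lattice
$\Lambda_c=\{(\tau,h)\in\Z^2:2c\tau+h\equiv0\pmod q\}$ has index $q$. Discard $c$
if $\Lambda_c$ has a nonzero point with $|\tau|\le RZ_x$ and $|h|\le RH$. Since
$RZ_x,RH<q$, such a point has $q\nmid\tau$ and therefore determines $c$. Thus
$O(R^2HZ_x)=O(q/\ell)$ values are discarded.

For any other $c$, rescale the two axes by $1/Z_x$ and $1/H$. The Voronoi cell
$V$ of the rescaled lattice is convex, has area $q/(HZ_x)$, and contains the disc
of radius $R/2$ about the origin. By convexity, $V$ contains the sum of
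$(1-4/R)V$ and the disc of radius $2$. Hence every unit square
$[i,i+1)\times[i',i'+1)$, $i,i'\in\Z$, that meets $(1-4/R)V$ lies in the interior
of $V$. There are at least $(1-4/R)^2q/(HZ_x)$ such squares. Distinct interior
points of $V$ are incongruent modulo the lattice, so the residues
$a=2ciZ_x+i'H$ form the required set.
\end{IEEEproof}

\begin{theorem}[Layered sets]\label{layers}
Let $\bm\varphi^1,\dots,\bm\varphi^K\in\C^d$ be unimodular, with
$|\ip{\bm\varphi^i}{\bm\varphi^{i'}}|\le\mu\sqrt d$ for $i\ne i'$. Suppose that
$K$ does not exceed the number of good $c$. Then there is a unimodular set of
length $N$ with
\[
 \rho\ge\big(1-O(\ell^{-1/2})\big)\frac Kd,\qquad
 \theta_a=O\big(\sqrt{N/\ell}\big),\qquad
 \theta_c\le\big(\mu+O(\ell^{-1/2})\big)\sqrt N .
\]
\end{theorem}
\begin{IEEEproof}
Choose distinct good $c_1,\dots,c_K$ and take all the sequences
\[
 \bm y[s_{c_i,a},\bm\varphi^i,k],\qquad
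 1\le i\le K,\quad a\in\mathcal A_{c_i},\quad k\in\mathcal K .
\]
Since $|\mathcal K|=W/Z_y$, $W/H=1-O(1/\ell)$ and $q=(1-O(\ell^{-2}))N/d$, the
load is as stated. For two members $(i,a,k)$ and $(i',a',k')$,
\[
 |\widetilde A(h)|=\bigg|\sum_{t=0}^{q-1}
 e\Big(\frac{(c_i-c_{i'})t^2+(a-a'-2c_{i'}\tau+h)t}q\Big)\bigg| .
\]

Case 1: $i\ne i'$. This is a Gauss sum of modulus $\sqrt q\le\sqrt{N/d}$. By
\textit{Theorem~\ref{transfer}}(a), $|A|\le(\mu+O(\ell^{-1/2}))\sqrt N$.

Case 2: $i=i'$ and $(a,\tau)\ne(a',0)$. The sum vanishes unless
$a+h\equiv a'+2c_i\tau\pmod q$. Every $h$ with $|h|<H$ is a difference of two
integers in $[0,H)$, so \textit{Lemma~\ref{pack}} excludes this congruence for
such $h$. By \textit{Theorem~\ref{transfer}}(b), $|A|\le1$.

Case 3: $i=i'$, $a=a'$ and $\tau=0$. By \textit{Theorem~\ref{transfer}}(c),
$|A|\le1$ except at the trivial peak.

The set has at most $N^3$ members. By (\ref{E}) and \textit{Lemma~\ref{round}},
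it can be made unimodular at an additional cost of $O(\sqrt{N/\ell})$.
\end{IEEEproof}

\subsection{The Exact Limit}
To meet (\ref{w1}) at a bounded load, we need short vectors with $\mu^2$ close to
$1-d/K$. Their dimension $d$ does not depend on $N$.

\begin{lemma}[Short frames]\label{frame}
For every $p\in(0,1)$ and $\delta>0$, there are integers $d,K$ with $d/K\le p$
and unimodular $\bm\varphi^1,\dots,\bm\varphi^K\in\C^d$ such that
$|\ip{\bm\varphi^i}{\bm\varphi^{i'}}|^2\le(1-p+\delta)\,d$ for all $i\ne i'$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{appB}.
\end{IEEEproof}

\begin{remark}\label{credit}
The proof first spreads each inner product over a number of pairs proportional
to its energy, and then packs these pairs. This is similar in spirit to the
spreading and packing of Fourier modes used for flat polynomials in
\cite{OpenAI}. The packing step adapts the Steiner and Kirkman frames of
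\cite{FMT,JMF}, using Wilson's cyclotomic method \cite{Wilson}. Nearly
equiangular frames from designs were also studied in \cite{BOC}.
\end{remark}

\begin{theorem}[Exact limit in underspread zones]\label{main}
For every $\varepsilon\in(0,1)$ there is $N_0$ with the following property. If
$N\ge N_0$, $\bm\Gamma$ is underspread and $\rho\le(1-\varepsilon)N$, then
\begin{equation}\label{limit}
 \bigg|\frac{\Theta(N,M,\bm\Gamma)^2}N-\Big(1-\frac N{MZ_xZ_y}\Big)_+\bigg|
 \le\varepsilon .
\end{equation}
Moreover, the upper estimate is achieved by a set with
$\theta_a=O_\varepsilon\big(\sqrt{N/\ln N}\big)$.
\end{theorem}
\begin{IEEEproof}
The lower estimate follows from (\ref{w1}) and $Z_x\le N/\ell^9$. For the upper
estimate, put $\delta=\varepsilon/4$. It suffices to construct a set with at
least $M$ members, since deleting members increases neither $\theta_a$ nor
$\theta_c$.

Case 1: $\rho\ge1/(2\delta)$. Apply \textit{Theorem~\ref{layers}} with $d=1$, all
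$\varphi^i=1$, $\mu=1$, and all good $c$. The load obtained is at least
$(1-O(\ell^{-1/2}))N\ge\rho$. For large $N$,
\[
 \theta_{\max}^2/N\le1+\delta\le1-1/\rho+\varepsilon .
\]

Case 2: $\rho<1/(2\delta)$. Put $p_0=\min\{1,1/\rho\}>2\delta$, and let $p$ be
the largest multiple of $\delta$ with $p\le p_0-\delta$. Then $0<p<1$,
$p>p_0-2\delta$ and $\rho p\le(1-\delta)\rho p_0\le1-\delta$. Apply
\textit{Theorem~\ref{layers}} to the vectors of \textit{Lemma~\ref{frame}}. For
large $N$, the load obtained is at least $(1-\delta)/p\ge\rho$, and
\[
 \theta_{\max}^2/N\le1-p+2\delta\le1-p_0+\varepsilon .
\]
At most $1/\delta$ values of $p$ occur. Hence $d$, $K$, $N_0$ and all implied
constants are bounded in terms of $\varepsilon$ alone.
\end{IEEEproof}

\begin{remark}
The range of $\rho$ is sharp. If $\rho\ge(1+\varepsilon)N$, then (\ref{w2}) gives
$\Theta^2/N\ge\sqrt{2-1/(1+\varepsilon)}-o(1)$, which exceeds $1$ by a constant.
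\end{remark}

\begin{corollary}[Number of users]
Fix $\alpha>0$, and let $M_\alpha$ be the largest size of a unimodular set with
$\theta_{\max}\le\alpha\sqrt N$. As $N\to\infty$, uniformly over underspread
zones,
\begin{align*}
 &M_\alpha=\frac{1+o(1)}{1-\alpha^2}\cdot\frac N{Z_xZ_y}
   &&\text{if }0<\alpha<1,\\
 &(1-o(1))\frac{N^2}{Z_xZ_y}\le M_\alpha\le
   \frac{1+o(1)}{2-\alpha^4}\cdot\frac{N^2}{Z_xZ_y}
   &&\text{if }1<\alpha<2^{1/4}.
\end{align*}
\end{corollary}
\begin{IEEEproof}
The upper bounds follow from (\ref{w1}) and (\ref{w2}). The lower bounds follow
from \textit{Theorem~\ref{main}}. Rounding $M$ to an integer is harmless because
$N/(Z_xZ_y)\to\infty$.
\end{IEEEproof}

\subsection{Binary Sets of Any Polynomial Size}
Beyond the range of \textit{Theorem~\ref{main}}, the transfer still gives the
correct order of magnitude, even over the binary alphabet.

\begin{theorem}[Binary sets]\label{binary}
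Fix an integer $u\ge2$. For every large $N$ and every underspread $\bm\Gamma$,
there are $(1-o(1))N^{u-1}/u$ binary sequences of length $N$ with
$\theta_{\max}\le(2u+o(1))\sqrt N$.
\end{theorem}
\begin{IEEEproof}
Take $d=1$, and let $\chi$ be the Legendre symbol modulo $q$. Consider the monic
irreducible polynomials $f$ of degree $u$ over $\Z_q$ whose coefficient of
$t^{u-1}$ is zero. Translation by $\tau$ adds $u\tau$ to this coefficient. Thus
there are $(1-o(1))q^{u-1}/u$ such polynomials, and for two of them
$f_1(t)f_2(t+\tau)$ is squarefree unless $f_1=f_2$ and $q\mid\tau$.

The sequences $s_f(t)=\chi(f(t))$ are binary, since $f$ has no root. Weil's bound
\cite[Ch.~II]{Schmidt} states that
$|\sum_{t\in\Z_q}\chi(Q(t))e(ht/q)|\le(\deg Q)\sqrt q$ for every nonconstant
squarefree $Q$ and every $h$. Apply \textit{Theorem~\ref{transfer}}(a) to the real
sequences $\bm y[s_f,1,0]$, and then apply \textit{Lemma~\ref{round}} with
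(\ref{E}).
\end{IEEEproof}

\section{Discussions and Comparisons}
\subsection{Comparisons with the Existing AF Lower Bounds}
With uniform delay weights, the bound of \cite[Theorem 1]{Meng} implies
$\theta_{\max}^2\ge N(1-1/\rho)-Z_x/3$. The bound of \cite[Theorem 4]{Ye} has the
same leading term. By \textit{Theorem~\ref{main}}, both are asymptotically exact
for underspread zones and $\rho\le(1-\varepsilon)N$. In this range, no weight
vector and no other method can raise them by more than $o(N)$. Taking $Z_y=1$
gives the same conclusion for aperiodic low correlation zones of width up to
$N/\ell^9$.

The trade-off between $\theta_a$ and $\theta_c$ studied in \cite{Meng} also
becomes simple. If $\rho\ge1$, then $M\ge\ell^9$. By (\ref{w1b}), allowing
$\theta_a=O(\sqrt N)$ cannot bring $\theta_c^2$ below $N(1-1/\rho)-o(N)$. By
\textit{Theorem~\ref{main}}, this level is already reached with
$\theta_a=o(\sqrt N)$.

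\subsection{Comparisons with the Existing Constructions}
Table~\ref{tab} lists aperiodic results. Its second row shows the square-length
family of \cite{Wang}. The other families of that paper have similar
restrictions.

\begin{table}[htbp]
\centering
\caption{Aperiodic LAZ Sequence Sets}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Source}&\textbf{Length}&\textbf{Zone and size}&$\theta_{\max}$\\\hline
\cite{Meng,LiuLiu}&depends on the family&selected Chu or Alltop sets&$O(\sqrt N)$\\\hline
\cite{Wang}&$n^2$, $n$ odd&$M=Z_y=n$, $Z_x$ the least prime factor of $n$&$\sqrt N+Z_x-1$\\\hline
\textit{Theorem~\ref{main}}&all large $N$&underspread, any $\rho\le(1-\varepsilon)N$&$\sqrt{N(1-1/\rho)_++o(N)}$\\\hline
\textit{Theorem~\ref{binary}}&all large $N$&underspread, binary, $M\sim N^{u-1}/u$&$(2u+o(1))\sqrt N$\\\hline
\end{tabular}
\end{table}

Our results are asymptotic. The threshold $N_0$ is very large, and we have not
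optimized the exponent $9$. We make no claim for zones that violate
(\ref{under}). These include the zones with $Z_xZ_y$ comparable to $N$ used for
Chu sequences in \cite{Meng}, the full delay range treated in \cite{LiuLiu}, and
the global AF.

\section{Conclusions}
We have shown that the least squared peak aperiodic AF of unimodular sequences in
an underspread zone is $N(1-1/\rho)_++o(N)$. This holds for all large lengths,
all zone shapes, and all set sizes up to the point where the formula must fail.
The proof reduces the aperiodic AF to complete exponential sums with no loss in
the leading term, and the same reduction gives order-optimal binary sets of any
polynomial size. We leave open the exact constant for $\rho>N$, and whether the
global bound $\theta_{\max}^2\ge N-1$ of \cite{Meng} is asymptotically attained
by a single sequence.

\appendices
\section{Proof of Lemma~\ref{window}}\label{appA}
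Suppose that a smooth compactly supported function $f$ satisfies
\begin{equation}\label{norms}
 \|f\|_1\le C\kappa P,\qquad\|f'\|_1\le C\kappa,\qquad\|f''\|_1\le C\kappa/T .
\end{equation}
Then $|\hat f(\eta)|\le C\kappa\min\{P,|\eta|^{-1},T^{-1}\eta^{-2}\}$. Splitting
the sum at $|u+\beta|=1$ and $|u+\beta|=P/T$ gives
\begin{equation}\label{sum}
 \frac1P\sum_{u\in\Z}\Big|\hat f\Big(\frac{u+\beta}P\Big)\Big|\le C\kappa\ln\frac{2P}T .
\end{equation}
For $1\le i\le3$, the derivative $w^{(i)}$ is $O(T^{-i})$ and is supported on two
intervals of length $T$. Since $|\xi|\le1/P\le1/T$, the function $g$ satisfies
(\ref{norms}) with $\kappa=1$. This proves (\ref{g1}).

Next, write
\[
 g(v)-w(v)^2=w(v)\big(w(v+\tau)-w(v)\big)e(\xi v)+w(v)^2\big(e(\xi v)-1\big).
\]
The first term is supported in $[0,T]\cup[P-T,P+T]$, and its $i$-th derivative is
$O(\tau T^{-i-1})$ for $0\le i\le2$. It therefore satisfies (\ref{norms}) with
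$\kappa=\tau/T$. On the support of $w$ we have $|e(\xi v)-1|\le C|\xi|P$, so the
second term satisfies (\ref{norms}) with $\kappa=|\xi|P$. Now (\ref{g2}) follows
from (\ref{sum}) and (\ref{pc}).

Finally, $\vartheta$ is a standard Gevrey function of order $2$, meaning that
$|\vartheta^{(i)}|\le C^{i+1}(i!)^2$ for all $i\ge0$. This class is closed under
products and under composition with sine and cosine. Hence $f(v)=w(v)w(v+\tau)$
satisfies $|f^{(i)}|\le C^{i+1}(i!)^2T^{-i}$. Its support has length at most
$2P$. Integrating by parts $i\ge1$ times gives, with an absolute constant $C_1$,
\[
 |\hat f(\eta)|\le CP\Big(\frac{C_1i^2}{T|\eta|}\Big)^{i}.
\]
Take $i=\lfloor\sqrt{T|\eta|/(2C_1)}\rfloor$, and use $|\hat f|\le2P$ when this
is zero. Since $\hat g(\eta)=\hat f(\eta-\xi)$, we obtain (\ref{g3}).

\section{Proof of Lemma~\ref{frame}}\label{appB}
Let $\eta>0$ be small in terms of $p$ and $\delta$. Choose a prime $n$ and an
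integer $m\ge1$ with $p-\eta\le m/n\le p$. For $i\in\Z_n$, let
$\bm f_i=(e(ix/n))_{0\le x<m}$. Then $\sum_i\bm f_i\bm f_i^H=n\bm I$. Since $n$
is prime and $m<n$, no inner product $\ip{\bm f_i}{\bm f_{i'}}$ is zero.

\emph{Step 1: Equalizing the nonzero inner products.} Let $X$ be large. For each
two-element subset $\pi=\{i,i'\}$ of $\Z_n$, the prime number theorem gives a
prime $Q_\pi>n$ with
\[
 X\le Q_\pi|\ip{\bm f_i}{\bm f_{i'}}|^2\le(1+\eta)X .
\]
Choose a map $\lambda_\pi:\Z_n\to\Z_{Q_\pi}$ that identifies the two elements of
$\pi$ and no other pair. Put $Q=\prod_\pi Q_\pi$. For $i\in\Z_n$ and
$\bm u\in\prod_\pi\Z_{Q_\pi}$, define
\[
 \bm\psi_{i,\bm u}=\bm f_i\otimes\bigotimes_\pi
 \Big(e\big((\lambda_\pi(i)x^2+u_\pi x)/Q_\pi\big)\Big)_{x\in\Z_{Q_\pi}} .
\]
These are $K_1=nQ$ unimodular vectors of length $d_1=mQ$, and
$\sum\bm\psi\bm\psi^H=K_1\bm I$.

Distinct vectors with the same $i$ are orthogonal. For $i\ne i'$, the factor
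$\pi=\{i,i'\}$ contributes $0$ or $Q_\pi$ to the inner product. Every other
factor $\pi'$ contributes a Gauss sum of modulus $\sqrt{Q_{\pi'}}$. Hence each
nonzero inner product of distinct vectors has squared modulus in
$[QX,(1+\eta)QX]$.

Relabel the vectors as $\bm\psi_1,\dots,\bm\psi_{K_1}$. Let $E>0$ be the number
of ordered pairs of distinct indices with nonzero inner product, and let $\mu_1$
be the largest modulus of such a product. The squared moduli of all inner
products sum to $\|K_1\bm I\|_F^2=K_1^2d_1$. Removing the diagonal terms gives
\begin{equation}\label{tight}
 E\mu_1^2\le(1+\eta)K_1d_1(K_1-d_1).
\end{equation}

\emph{Step 2: Packing.} Given $1\le i<i'\le K_1$, exactly $D=E\,(K_1-2)!$
permutations $\sigma$ of $\{1,\dots,K_1\}$ satisfy
$\ip{\bm\psi_{\sigma(i)}}{\bm\psi_{\sigma(i')}}\ne0$. Call them \emph{active} for
$(i,i')$.

We use the following theorem of Wilson \cite{Wilson}. Let $r\equiv1\pmod D$ be a
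prime that is sufficiently large in terms of $D$ and $K_1$, and let $U$ be the
subgroup of index $D$ in $\Z_r^\times$. For any assignment of a coset of $U$ to
each pair $i<i'$, there are $c_1,\dots,c_{K_1}\in\Z_r$ with every $c_{i'}-c_i$ in
its assigned coset.

Fix such a prime $r$, which exists by Dirichlet's theorem. For each pair $i<i'$,
assign the $D$ cosets bijectively to its active permutations, and arbitrarily to
the others. Apply Wilson's theorem once for each $\sigma$ to get elements
$c_{\sigma,i}$. Then, for fixed $i<i'$, the products
\begin{equation}\label{distinct}
 u\,(c_{\sigma,i'}-c_{\sigma,i}),\qquad \sigma\text{ active for }(i,i'),\quad u\in U,
\end{equation}
are all distinct.

The total number of pairs $(\sigma,u)$ is
$R=K_1!\,(r-1)/D=K_1(K_1-1)(r-1)/E$. Use them to index the columns of an
$R\times R$ Fourier matrix with unimodular entries $\zeta_h(\sigma,u)$. For
$1\le i\le K_1$, $y\in\Z_r$ and $1\le h\le R$, let $\bm\varphi^{i,y,h}$ be the
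concatenation, over all $(\sigma,u)$ and all $x\in\Z_r$, of the blocks
\[
 \zeta_h(\sigma,u)\,e\big(x(y-uc_{\sigma,i})/r\big)\,\bm\psi_{\sigma(i)} .
\]
This gives $K=K_1rR$ unimodular vectors of length $d=d_1rR$, so $d/K=m/n\le p$.
Summing over $x$, we find
\[
 \ip{\bm\varphi^{i,y,h}}{\bm\varphi^{i',y',h'}}
 =r\sum_{(\sigma,u):\ u(c_{\sigma,i'}-c_{\sigma,i})=y'-y}
 \zeta_h(\sigma,u)\,\zeta_{h'}(\sigma,u)^*\,
 \ip{\bm\psi_{\sigma(i)}}{\bm\psi_{\sigma(i')}} .
\]
If $i=i'$, this vanishes unless $(y,h)=(y',h')$. If $i<i'$, at most one term is
nonzero because the products (\ref{distinct}) are distinct. Thus distinct vectors
have inner product at most $r\mu_1$ in modulus. By (\ref{tight}),
\[
 \frac{(r\mu_1)^2}{d}=\frac r{r-1}\cdot\frac{E\mu_1^2}{K_1(K_1-1)d_1}
 \le(1+\eta)\,\frac r{r-1}\cdot\frac{K_1}{K_1-1}\Big(1-\frac mn\Big).
\]
This is at most $1-p+\delta$ when $\eta$ is small and $X$ and $r$ are large.

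\end{document}
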